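\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\WO}{\mathring{W}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Elliptic equations with large Morrey drift]
{Elliptic equations in Sobolev spaces with large Morrey drift and large zeroth-order coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $L=a^{ij}D_{ij}+b^{i}D_{i}-c$ with $a$ almost in VMO we show that $\lambda u-Lu=f$ is uniquely solvable in $W^{2}_{p}$ for all $\lambda\geq0$ in bounded $C^{1,1}$-domains and for all $\lambda>0$ in $\bR^{d}$. The coefficient $c\geq0$ is only required to map $W^{2}_{p}$ into $L_{p}$. The drift is the sum of two terms. The first is small and may belong to a Morrey class with any exponent $q>p$. The second has arbitrary size, belongs to the Morrey class with exponent $2p$, and its divergence satisfies a one-sided condition. The exponent $2p$, the constant in this condition, and the bound $\lambda^{-1-d/p}$ for the resolvent in $\bR^{d}$ are sharp.
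\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the article \cite{Kr_22} by N.V. Krylov, where the theory of \cite{Kr_21} is carried over from Lebesgue to Morrey classes of lower-order coefficients. Let $d\geq3$ and let
$$
Lu=a^{ij}(x)D_{ij}u+b^{i}(x)D_{i}u-c(x)u
$$
be a uniformly elliptic operator with $a$ almost in VMO and $c\geq0$. The main results of \cite{Kr_22} (Theorems 2.8 and 2.9) say that the equation $\lambda u-Lu=f\in L_{p}$ is uniquely solvable in $W^{2}_{p}$, for $\lambda\geq0$ in bounded $C^{1,1}$-domains with zero boundary data and for $\lambda>0$ in $\bR^{d}$. In the critical case the hypotheses are that, on small balls $B$ of radius $r$,
\begin{equation}\label{morrey}
\Big(\frac1{|B|}\int_{B}|b|^{q_{b}}\,dx\Big)^{1/q_{b}}\leq\frac{\theta_{b}}{r},
\quad
\Big(\frac1{|B|}\int_{B}c^{q_{c}}\,dx\Big)^{1/q_{c}}\leq\frac{\theta_{c}}{r^{2}}.
\end{equation}
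Besides the conditions making $L$ a bounded operator, there are three restrictions: $\theta_{c}$ is small, $\theta_{b}$ is small, and $q_{b}>d_{0}$, where $d_{0}\in(d/2,d)$ comes from probabilistic estimates.

We remove the first and the third restrictions. The second one cannot simply be dropped. We replace it with a one-sided condition on $\Div b$, which holds, for instance, if $c+\Div b\geq0$, and we show that the least Morrey exponent for which this is possible is $2p$.

The results can be tested on the model equation of \cite{Kr_22},
\begin{equation}\label{model}
\Delta u-\frac{\beta}{|x|^{2}}x^{i}D_{i}u-\frac{\gamma(x)}{|x|^{2}}u=f
\end{equation}
in the unit ball with zero boundary data and $1<p<d/2$. In \cite{Kr_22} it is solved for small $|\beta|$ and $\sup|\gamma|$, and it is conjectured that a nonnegative $\gamma$ need only be bounded. Our theorems give unique solvability in $W^{2}_{p}$ for any bounded $\gamma\geq0$ such that
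\begin{equation}\label{threshold}
\inf\gamma+\Big(\frac dp-2\Big)\Big(d-\frac dp-\beta\Big)>0.
\end{equation}
For constant $\gamma$ this condition is also necessary. It remains sufficient if $\Delta$ is replaced with $a^{ij}D_{ij}$, where $a\geq(\delta^{ij})$ is bounded and almost in VMO.

The closest results on large coefficients known to us are due to Kim and Tsai \cite{KT} and to Kim, Phan, and Tsai \cite{KPT}. They concern $a=(\delta^{ij})$ and weak Lebesgue spaces. In Theorem 2.2 of \cite{KPT} one has $0\leq c\in L_{d/2,\infty}$, and $b$ is a small perturbation of a field in $L_{d,\infty}$ whose divergence is nonnegative and belongs to $L_{d/2,\infty}$. This already confirms the above conjecture for \eqref{model} itself. The $W^{2}_{p}$-solvability asserted in that theorem is a particular case of our Theorem \ref{thm domain}. Equation \eqref{model} with constant $\gamma$ is well understood through its special structure, see \cite{MNSS}, \cite{MOSS}. What is new in \eqref{threshold} is that a general theorem reaches the exact threshold. For discontinuous $a$, equations with relatively small lower-order terms are treated in Morrey spaces in \cite{Kr_M} and, for large $\lambda$, in \cite{Ju}.

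For {\em weak\/} solutions of divergence form equations with large drift, one-sided conditions on $\Div b$ are familiar, see \cite{KV}, \cite{MP}, \cite{NU} and the references therein. The link between a form bound of the drift and the admissible power of summability goes back to \cite{KS}. These energy methods do not apply to $L$ directly, because $a$ cannot be differentiated. We show instead that limits of rescaled solutions belong to a De Giorgi class. From this we derive pointwise bounds by the iteration of levels due to Kilpel\"ainen and Mal\'y \cite{KM}. Then we estimate $b^{i}D_{i}u$ by a pointwise interpolation inequality of the kind found in \cite{MS}; interpolation is combined with De Giorgi's estimates also in \cite{KPT}, \cite{KT}. To pass to small $\lambda$ we apply Moser's iteration to a product of resolvents. No probability is used, and this is why $d_{0}$ disappears.

The theorems are stated in Section \ref{sec main}. In Section \ref{sec aux} we collect some tools and reduce the problem to smooth coefficients. Large $\lambda$ are treated in Section \ref{sec large}. Section \ref{sec res} contains a decomposition of the resolvent, which is applied to bounded domains in Section \ref{sec domain} and to $\bR^{d}$ in Section \ref{sec space}. The examples showing sharpness are in Section \ref{sec ex}.

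We finish the introduction with notation. By $B_{r}(x)$ we mean the open ball with center $x$ and radius $r$, $B_{r}=B_{r}(0)$, and $r_{B}$ is the radius of a ball $B$. The mean value of $g$ over $B$ is $g_{B}$, and
$$
\av{g}_{s,B}=\big((|g|^{s})_{B}\big)^{1/s},\quad \av{g}_{B}=\av{g}_{1,B},\quad
M_{s}g(x)=\sup_{B\ni x}\av{g}_{s,B},\quad M=M_{1}.
$$
The space $\WO^{2}_{p}(\Omega)$ consists of the elements of $W^{2}_{p}(\Omega)$ with zero trace, so that $\WO^{2}_{p}(\bR^{d})=W^{2}_{p}(\bR^{d})=W^{2}_{p}$. Functions given in $\Omega$, including $D^{2}u$ and $Lu$, are set to be zero outside $\Omega$, and $\|\cdot\|_{p}$ is the norm in $L_{p}=L_{p}(\bR^{d})$. Finally, $L_{0}=a^{ij}D_{ij}$.

\section{Main results}\label{sec main}

Fix $p\in(1,\infty)$, $\delta\in(0,1]$, $t\in[1,\infty)$, and $K,K_{1},R_{0}\in(0,\infty)$. A small number $\theta\in(0,1]$ will be chosen later. Throughout, $\Omega$ is either $\bR^{d}$ or a bounded domain of class $C^{1,1}$. The coefficients are measurable functions on $\bR^{d}$, and
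$$
b=b_{1}+b_{2},\quad c=c_{1}+c_{2},\quad c_{1},c_{2}\geq0.
$$

\begin{assumption}\label{as a}
The matrices $a(x)$ are symmetric with eigenvalues in $[\delta,\delta^{-1}]$, and $\av{a-a_{B}}_{B}\leq\theta$ whenever $r_{B}\leq R_{0}$.
\end{assumption}

\begin{assumption}\label{as 1}
We have
\begin{align}
\|\,|b_{1}|u\|_{p}&\leq\theta\big(\|Du\|_{p}+R_{0}^{-1}\|u\|_{p}\big),&& u\in C^{\infty}_{0}(\bR^{d}),\label{b1}\\
\|c_{1}u\|_{p}&\leq K_{1}\|u\|_{W^{2}_{p}(\Omega)},&& u\in\WO^{2}_{p}(\Omega).\label{c1}
\end{align}
\end{assumption}

The next assumption concerns the large part of the drift and the part of $c$, possibly zero, that is used to balance it. For $1<p<d/2$ put
$$
t_{p}=\frac{p(d-2)}{d-2p},\quad\text{and let}\quad t_{d/2}=\infty .
$$

\begin{assumption}\label{as 2}
Either $b_{2}=0$ and $c_{2}=0$, or $p\leq d/2$, $t<t_{p}$, and the following two conditions hold.

(i) For $r_{B}\leq R_{0}$ and $u\in C^{\infty}_{0}(\bR^{d})$
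\begin{equation}\label{b2}
\av{b_{2}}_{2p,B}\leq Kr_{B}^{-1},\quad
\|c_{2}u\|_{p}\leq K\big(\|D^{2}u\|_{p}+R_{0}^{-2}\|u\|_{p}\big).
\end{equation}

(ii) For $\phi\in C^{\infty}_{0}(\Omega)$
\begin{equation}\label{form}
2\int\phi\, b_{2}^{i}D_{i}\phi\,dx\leq
\int\Big[4\Big(1-\frac1t\Big)a^{ij}D_{i}\phi D_{j}\phi+t(c_{2}+R_{0}^{-2})\phi^{2}\Big]dx.
\end{equation}
\end{assumption}

\begin{remark}\label{rem as}
(i) By Theorem 3.9 of \cite{Kr_22}, condition \eqref{b1} follows from the first inequality in \eqref{morrey} with small $\theta_{b}$ and {\em any\/} $q_{b}\in(p,d]$, or with $q_{b}=p$ if $|b_{1}|^{p}\in A_{1}$. By the same theorem, the zeroth-order coefficients considered in \cite{Kr_22} satisfy \eqref{c1} {\em whatever\/} $\theta_{c}$ is. Thus, up to the values of the small constants, Theorems 2.8 and 2.9 of \cite{Kr_22} are contained in the case $b_{2}=0$, $c_{2}=0$ of the theorems below.

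(ii) By the closed graph theorem, \eqref{c1} with some $K_{1}$ is necessary for $L$ to map $\WO^{2}_{p}(\Omega)$ into $L_{p}(\Omega)$.

(iii) The left-hand side of \eqref{form} is the value of $-\Div b_{2}$ on $\phi^{2}$. Hence \eqref{form} holds with $t=1$, for any $a$, if $c_{2}+\Div b_{2}\geq-R_{0}^{-2}$ in $\Omega$ in the sense of distributions. If $c_{2}=0$, the existence of $t<t_{p}$ and $R_{0}$ for which \eqref{form} holds means that the upper form bound of $-\Div b_{2}$ relative to $\int a^{ij}D_{i}\phi D_{j}\phi\,dx$ is less than
$$
\frac{4d}{d-2}\cdot\frac{p-1}{p}.
$$
\end{remark}

Set $P=(d,\delta,p,t,K,K_{1},R_{0})$. We begin with large $\lambda$. Note that in all three theorems $K$ and $K_{1}$ are arbitrary, and $\theta$ is independent of $K_{1}$, $R_{0}$, and $\Omega$. In particular, every uniformly elliptic $a\in\mathrm{VMO}$ is admissible.

\begin{theorem}\label{thm large}
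There is $\theta=\theta(d,\delta,p,t,K)>0$ such that under Assumptions \ref{as a}--\ref{as 2} one can find $\lambda_{0}\geq1$ and $N_{0}$, depending only on $P$ and $\Omega$, with the following property. For $\lambda\geq\lambda_{0}$ the operator $\lambda-L$ maps $\WO^{2}_{p}(\Omega)$ one-to-one onto $L_{p}(\Omega)$, and
\begin{equation}\label{est large}
\|D^{2}u\|_{p}+\sqrt\lambda\|Du\|_{p}+\lambda\|u\|_{p}\leq N_{0}\|\lambda u-Lu\|_{p}.
\end{equation}
\end{theorem}

The proof is given in Section \ref{sec large}. The next two theorems are our main results.

\begin{theorem}\label{thm domain}
There is $\theta=\theta(d,\delta,p,t,K)>0$ such that, if $\Omega$ is bounded and Assumptions \ref{as a}--\ref{as 2} hold, then for every $\lambda\geq0$ and $f\in L_{p}(\Omega)$ the equation $\lambda u-Lu=f$ has exactly one solution $u\in\WO^{2}_{p}(\Omega)$. This solution satisfies
$$
\|u\|_{W^{2}_{p}(\Omega)}\leq N(P,\Omega)\|f\|_{p}.
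$$
\end{theorem}

\begin{theorem}\label{thm space}
There is $\theta=\theta(d,\delta,p,t,K)>0$ such that, if $\Omega=\bR^{d}$ and Assumptions \ref{as a}--\ref{as 2} hold, then for every $\lambda>0$ and $f\in L_{p}$ the equation $\lambda u-Lu=f$ has exactly one solution $u\in W^{2}_{p}$. This solution satisfies
\begin{equation}\label{est space}
\|u\|_{W^{2}_{p}}\leq N(P)\big(1+\lambda^{-1-d/p}\big)\|f\|_{p}.
\end{equation}
\end{theorem}

We prove them in Sections \ref{sec domain} and \ref{sec space}.

\begin{remark}
For each $p<d/2$, Theorem \ref{thm domain} becomes false if $t=t_{p}$ is allowed (Example \ref{ex t}). For each $p\leq d/2$, it becomes false if $2p$ in \eqref{b2} is replaced with any smaller number, even when $a=(\delta^{ij})$, $c=0$, and $\Div b\geq0$ (Example \ref{ex q}). The power of $\lambda$ in \eqref{est space} cannot be improved (Example \ref{ex lambda}). We do not claim that \eqref{form} is necessary for the solvability of an individual equation.
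\end{remark}

\section{Auxiliary results}\label{sec aux}

\begin{definition}
A domain $\Omega$ is {\em normalized\/} if for each $z\in\partial\Omega$, in suitable Cartesian coordinates with origin at $z$, we have $\Omega\cap B_{4}=\{x^{d}>h(x^{1},\dots,x^{d-1})\}\cap B_{4}$, where $h(0)=0$, $Dh(0)=0$, $|D^{2}h|\leq1/4$.

We say that we are in the {\em regular case\/} if $\Omega$ is normalized, Assumptions \ref{as a}--\ref{as 2} hold with $R_{0}=1$ and $c_{1}=0$, and $a,b_{1},b_{2},c_{2}$ are bounded along with each of their derivatives.
\end{definition}

The whole space is normalized, and a bounded $C^{1,1}$-domain becomes normalized after a dilation. For normalized $\Omega$, $r\leq1$, and some $\nu=\nu(d)>0$
\begin{equation}\label{density}
|B_{r}(x)\cap\Omega|\geq\nu|B_{r}|\ \ \text{if}\ x\in\Omega,\qquad
|B_{r}(x)\setminus\Omega|\geq\nu|B_{r}|\ \ \text{if}\ x\notin\Omega.
\end{equation}
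Also, by Stein's extension theorem, each $u\in W^{2}_{p}(\Omega)$ has an extension $\tilde u$ to $\bR^{d}$ with $\|\tilde u\|_{W^{2}_{p}}\leq N(d,p)\|u\|_{W^{2}_{p}(\Omega)}$.

The following result is taken from \cite{DK} (Theorem 8) and \cite{Kr_08} (Theorem 6.4.1), see also Lemma 4.1 of \cite{Kr_22}. It is obtained from the estimates in the whole space and in a half space by flattening and a partition of unity, so that $\Omega$ enters the constants only through the local $C^{1,1}$-bounds of its boundary.

\begin{lemma}\label{lem DK}
There are $\theta>0$, $\lambda_{0}\geq1$, $N_{0}$, depending only on $d,\delta,p$, such that, if $\Omega$ is normalized and Assumption \ref{as a} holds with $R_{0}=1$, then the assertions of Theorem \ref{thm large} are true for $L=L_{0}$.
\end{lemma}

We also need the local form of the Fefferman--Chiarenza--Frasca inequality, see \cite{CF} and Theorem 3.9\,(i) of \cite{Kr_22}.

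\begin{lemma}\label{lem CF}
If $1<r<q\leq d$ and $\av{g}_{q,B}\leq Kr_{B}^{-1}$ for $r_{B}\leq1$, then $\|gu\|_{r}\leq N(d,r,q)K\|u\|_{W^{1}_{r}}$ for $u\in W^{1}_{r}$.
\end{lemma}

In particular, under our assumptions $L$ is a bounded operator from $\WO^{2}_{p}(\Omega)$ to $L_{p}(\Omega)$. The next lemma, which needs no excess of summability, is what allows us to reach the exponent $2p$.

\begin{lemma}\label{lem carleson}
Let $1\leq s<p$, $g\geq0$, and $g_{B}\leq Cr_{B}^{-2p}$ for $r_{B}\leq1$. Then
$$
\int g(x)\sup_{r\leq1}\big(r^{2}\av{h}_{s,B_{r}(x)}\big)^{p}\,dx\leq N(d,p,s)C\|h\|_{p}^{p}.
$$
\end{lemma}

\begin{proof}
The supremum is at most $N\int_{0}^{2}F(x,r)r^{2p-1}\,dr$, where $F(x,r)=\av{h}^{p}_{s,B_{r}(x)}$. The measure $m=g(x)r^{2p-1}I_{r<2}\,dxdr$ satisfies $m(B\times(0,r_{B}))\leq NC|B|$ for all balls. By Carleson's inequality (\cite{St}, Section II.2)
$$
\int F\,dm\leq NC\int\sup_{|x-y|<r}F(x,r)\,dy=NC\|M_{s}h\|_{p}^{p}.
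$$
Since $s<p$, the maximal theorem finishes the proof.
\end{proof}

Next we describe a variant of De Giorgi's classes. Fix $\tau>1$ and $A\geq1$. For $R>0$ and $\lambda\geq0$ we write $w\in\cA(R,\lambda)$ if $0\leq w\in L_{1}(B_{R})$ and, for every $k\geq0$, the function $\psi=(w-k)_{+}^{\tau/2}$ belongs to $W^{1}_{2,\loc}(B_{R})$ and satisfies
\begin{equation}\label{DG}
\|D(\zeta\psi)\|_{2}^{2}+\lambda\|\zeta\psi\|_{2}^{2}\leq A\int\big(|D\zeta|^{2}+R^{-2}\zeta^{2}\big)\psi^{2}\,dx,\quad\zeta\in C^{\infty}_{0}(B_{R}).
\end{equation}
This property is preserved if we decrease $R$ or $\lambda$, or replace $w$ with $l(w-k)_{+}$, where $k,l\geq0$. Since $\tau$ need not equal $2$, we recall De Giorgi's argument.

\begin{lemma}\label{lem DG}
Let $w\in\cA(R,\lambda)$.

(i) There is $N_{1}=N_{1}(d,\tau,A)\geq1$ such that
$$
\sup_{B_{R/2}}w\leq N_{1}(1+\lambda R^{2})^{-1/\tau}\av{w}_{B_{R}}.
$$

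(ii) If $|\{w=0\}\cap B_{R/2}|\geq\nu|B_{R/2}|$, $\nu>0$, then $\sup_{B_{R/4}}w\leq(1-\eta)\sup_{B_{R}}w$, where $\eta=\eta(d,\tau,A,\nu)\in(0,1)$.
\end{lemma}

\begin{proof}
We may take $R=1$.

(i) For $0<\rho<r<1$ and $k>0$ put
$$
k_{j}=k(1-2^{-j}),\quad r_{j}=\rho+2^{-j}(r-\rho),\quad Y_{j}=k^{-\tau}\int_{B_{r_{j}}}(w-k_{j})_{+}^{\tau}\,dx.
$$
By \eqref{DG} and the inequalities of H\"older, Sobolev, and Chebyshev, $Y_{j+1}\leq N^{j+1}(r-\rho)^{-2}Y_{j}^{1+2/d}$. Hence $Y_{j}\to0$ if $(r-\rho)^{-d}Y_{0}$ is small enough, which means that
\begin{equation}\label{sup}
\sup_{B_{\rho}}w^{\tau}\leq N(r-\rho)^{-d}\int_{B_{r}}w^{\tau}\,dx.
\end{equation}
By Young's inequality $\sup_{B_{\rho}}w\leq\frac12\sup_{B_{r}}w+N(r-\rho)^{-d}\av{w}_{B_{1}}$, and the usual iteration in the radii yields $\sup_{B_{7/8}}w\leq N\av{w}_{B_{1}}$. It remains to use \eqref{sup} with $\rho=1/2$, $r=3/4$ and to note that, by \eqref{DG}, $(1+\lambda)\int_{B_{3/4}}w^{\tau}\,dx\leq N\int_{B_{7/8}}w^{\tau}\,dx$.

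(ii) We may assume that $\sup_{B_{1}}w=1$. Let $w_{j}=2^{j}(w-1+2^{-j})_{+}$ and $E_{j}=\{w_{j}>0\}\cap B_{1/2}$, $j\geq0$. Since $w_{j}\leq1$, the gradients of $w_{j}^{\tau/2}$ are bounded in $L_{2}(B_{1/2})$ by a constant $N$. The function $(w_{j}\wedge\frac12)^{\tau/2}$ vanishes where $w=0$ and equals $2^{-\tau/2}$ on $E_{j+1}$. Poincar\'e's inequality in $L_{1}$ gives $|E_{j+1}|\leq N|E_{j}\setminus E_{j+1}|^{1/2}$. Squaring and summing, we get $j|E_{j}|^{2}\leq N$. By (i), for some $j=j(d,\tau,A,\nu)$ we have $w_{j}\leq1/2$ in $B_{1/4}$, so that one can take $\eta=2^{-j-1}$.
\end{proof}

In the regular case the classical theory is available (\cite{GT}, Chapter 9, and \cite{Kr_08}, Chapter 11). For $\lambda>0$, and also for $\lambda=0$ if $\Omega$ is bounded, the operator $\lambda-L:\WO^{2}_{r}(\Omega)\to L_{r}(\Omega)$ has an inverse $G_{\lambda}$, the same for all $r\in(1,\infty)$. The operators $G_{\lambda}$ preserve positivity and decrease when $\lambda$ increases, and $\lambda G_{\lambda}g\leq1$ if $g\leq1$. By $\|G_{\lambda}\|$ we mean the norm in $L_{p}(\Omega)$. Set
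$$
\cD=\bigcap_{1<r<\infty}\WO^{2}_{r}(\Omega).
$$
The elements of $\cD$ are Lipschitz continuous on $\bR^{d}$, and those with bounded support are dense in $\WO^{2}_{p}(\Omega)$.

From now until Section \ref{sec ex}, unless stated otherwise, {\em all constants depend only on $d,\delta,p,t,K$}. An additional dependence is shown by a subscript, as in $N_{\varepsilon}$.

\begin{lemma}\label{lem red}
Consider the following statements about the regular case with sufficiently small $\theta$.

(a) There are $\lambda_{0},N_{0}\geq1$ such that \eqref{est large} holds for $\lambda\geq\lambda_{0}$ and $u\in\cD$.

(b) If $\Omega$ is bounded, then $\|G_{0}\|\leq N$, where $N$ also depends on an upper bound for the diameter of $\Omega$.

(c) If $\Omega=\bR^{d}$, then $\|G_{\lambda}\|\leq N\lambda^{-1-d/p}$ for $0<\lambda\leq\lambda_{0}$.

Then (a) implies Theorem \ref{thm large}, (a) and (b) imply Theorem \ref{thm domain}, and (a) and (c) imply Theorem \ref{thm space}.
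\end{lemma}

\begin{proof}
In this proof the constants depend on $P$ and $\Omega$. If $\Omega$ is bounded, take a vector field $X\in C^{\infty}_{0}(\bR^{d})$ which on $\partial\Omega$ points strictly inside $\Omega$. Otherwise take $X=0$. Put $\Psi_{n}(x)=x+X(x)/n$ and $\Omega_{n}=\Psi_{n}(\Omega)$. For large $n$ the map $\Psi_{n}$ is a diffeomorphism and $\bar\Omega_{n}\subset\Omega$. Our assumptions remain true if $R_{0}$ is decreased, and dilations affect only $R_{0}$ and $K_{1}$. Hence we may suppose that $R_{0}=1$ and that $\Omega$ and $\Omega_{n}$ are normalized.

Drop $c_{1}$ from $L$ and mollify the other coefficients with a nonnegative kernel whose support has radius less than $1/n$ and less than $\dist(\Omega_{n},\partial\Omega)$. Call the result $L_{n}$. Assumption \ref{as a}, \eqref{b1}, and \eqref{b2} are preserved by Minkowski's inequality. Condition \eqref{form} for $L_{n}$ in $\Omega_{n}$ is obtained by averaging \eqref{form} over the shifts of $\phi$. Thus $L_{n},\Omega_{n}$ are in the regular case. Let $G^{n}_{\lambda}$ be the corresponding resolvent and $c_{1n}=(c_{1}\wedge n)\circ\Psi_{n}^{-1}$. Observe that $c_{1n}$ satisfies \eqref{c1} in $\Omega_{n}$ with $NK_{1}$ in place of $K_{1}$.

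If $v\in\WO^{2}_{p}(\Omega_{n})$ and $(\lambda-L_{n}+c_{1n})v=g$, then $|v|\leq G^{n}_{\lambda}|g|$ by the maximum principle (cf.\ Corollary 4.5 of \cite{Kr_22}). Therefore $\|v\|_{p}\leq\|G^{n}_{\lambda}\|\,\|g\|_{p}$ and, for $\lambda\geq\lambda_{0}$, by (a)
$$
\|c_{1n}v\|_{p}\leq\|c_{1n}G^{n}_{\lambda}|g|\,\|_{p}\leq N\|g\|_{p}.
$$
Using (a) once more, we get \eqref{est large} for $L_{n}-c_{1n}$ in $\Omega_{n}$, with a constant independent of $n$. For $\lambda<\lambda_{0}$ it follows that
$$
\|v\|_{W^{2}_{p}(\Omega_{n})}\leq N\big(\|g\|_{p}+\lambda_{0}\|v\|_{p}\big)\leq N\big(1+\|G^{n}_{\lambda}\|\big)\|g\|_{p},
$$
and $\|G^{n}_{\lambda}\|$ is estimated by (b) or (c).

Take $u\in\cD$ with bounded support and $v=u\circ\Psi_{n}^{-1}$. As $n\to\infty$, the functions $v,Dv$ converge to $u,Du$ boundedly and a.e., while $D^{2}v\to D^{2}u$ and $c_{1n}v\to c_{1}u$ in $L_{p}$. The mollified $a$ converges boundedly and a.e., and the mollified $b,c_{2}$ converge in $L_{p,\loc}$. Hence $g\to\lambda u-Lu$ in $L_{p}$. This gives the estimates stated in the theorems for such $u$ and, by density, for all $u\in\WO^{2}_{p}(\Omega)$.

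The operators $L_{0}+\xi(b^{i}D_{i}-c)$, $\xi\in[0,1]$, satisfy the same assumptions as $L$. Solvability now follows from Lemma \ref{lem DK} by the method of continuity, first in $\xi$ and then in $\lambda$.
\end{proof}

\section{Local estimates and proof of Theorem \ref{thm large}}\label{sec large}

We work in the regular case. In the four lemmas of this section we assume that $p\leq d/2$, $t<t_{p}$, and $b_{1}=0$, so that $b=b_{2}$ and $c=c_{2}$. This setting is preserved by the change of variables that takes a ball of radius $r\leq1$ to $B_{1}$; under this change $\lambda$ becomes $\lambda r^{2}$.

Fix $s\in(1,p)$ and $\tau$ such that $t<\tau<t_{s}$, and let $\bar s=sd/(d-2s)$. The inequality $\tau<t_{s}$ is equivalent to $1/s+(\tau-1)/\bar s<1$. Hence we can fix $\sigma>1$ for which
\begin{equation}\label{exponents}
(2-\tau)\sigma<1,\qquad\frac{\tau}{\bar s}<\frac1s+\frac{\tau-1}{\bar s}\leq\frac1\sigma.
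\end{equation}

\begin{lemma}\label{lem compact}
There is a constant $A$ for which the following holds. Let $L_{n},\Omega_{n}$ be operators and domains as above with $\theta=\theta_{n}\to0$, and let $0\leq\lambda_{n}\to\lambda<\infty$. Let $v_{n}\geq0$ be Lipschitz functions on $B_{1}$ such that $U_{n}:=\{v_{n}>0\}\subset\Omega_{n}$, $v_{n}\in W^{2}_{r}(U_{n})$ for all $r<\infty$, and
\begin{equation}\label{subsol}
\lambda_{n}v_{n}-L_{n}v_{n}\leq f_{n}\quad\text{in }U_{n},\qquad\|f_{n}\|_{L_{s}(U_{n})}\to0.
\end{equation}
Suppose that $\av{v_{n}}_{B_{1}}+\|D^{2}v_{n}\|_{L_{s}(U_{n})}$ is bounded. Then a subsequence of $v_{n}$ converges in $L_{1,\loc}(B_{1})$ to a function $w\in\cA(1,\lambda)$.
\end{lemma}

\begin{proof}
{\em Step 1}. Let $h_{n}$ be the Newtonian potential of $|\Delta v_{n}|I_{U_{n}}$. These functions are bounded in $W^{2}_{s}(B_{1})$ and in $L_{\bar s}(B_{1})$. By Kato's inequality $(v_{n}-k)_{+}-h_{n}$ is subharmonic in $B_{1}$ for $k>0$, and therefore for $k=0$. A family of subharmonic functions that is bounded in $L_{1}$ is locally bounded from above and precompact in $L_{1,\loc}$. Thus $v_{n}$ is bounded in $L_{\bar s,\loc}(B_{1})$ and, along a subsequence, converges in $L_{\tau,\loc}(B_{1})$ to some $w\in L_{1}(B_{1})$.

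{\em Step 2}. Fix $k>0$ and $\zeta\in C^{\infty}_{0}(B_{1})$. Omitting $n$, write
$$
v=(v_{n}-k)_{+},\quad\psi=v^{\tau/2},\quad\phi=\zeta\psi,\quad H=\zeta^{2}v^{\tau-2}|Dv|^{2}I_{v>0}.
$$
The support of $\phi$ is a compact subset of $U_{n}$. By Step 1 and \eqref{exponents}, the functions $\zeta^{2}v^{\tau-1}|D^{2}v_{n}|$ and $\psi^{2}|D\zeta|^{2}$ are bounded in $L_{\sigma}$ uniformly in $n$. We claim that so is $H$ (for inequalities of this type see \cite{KP}).

Let $\gamma=1+(\tau-2)\sigma$, which is positive. Integrate by parts in
$$
\int|\zeta|^{2\sigma}|Dv_{n}|^{2\sigma-2}D_{i}v_{n}\,D_{i}\big[(v+\varepsilon)^{\gamma}-\varepsilon^{\gamma}\big]\,dx
$$
and let $\varepsilon\downarrow0$. This yields
\begin{align*}
\int H^{\sigma}\,dx&\leq N\int v^{\gamma}\big(|\zeta|^{2\sigma}|Dv|^{2\sigma-2}|D^{2}v_{n}|+|\zeta|^{2\sigma-1}|D\zeta|\,|Dv|^{2\sigma-1}\big)\,dx\\
&=N\int\big(H^{\sigma-1}\zeta^{2}v^{\tau-1}|D^{2}v_{n}|+H^{\sigma-1/2}\psi|D\zeta|\big)\,dx.
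\end{align*}
The first line shows that $H\in L_{\sigma}$, and then the second line and Young's inequality prove the claim. In particular, $\phi\in W^{1}_{2}$, and $|D\phi|^{2}$ is bounded in $L_{\sigma}$.

{\em Step 3}. Let $a,b,c$ be the coefficients of $L_{n}$ and $\bar a=a_{B_{1}}$. We have $a-\bar a\to0$ in $L_{r}(B_{1})$ for all $r<\infty$. So, by Step 2 and \eqref{exponents},
\begin{equation}\label{errors}
\int\Big[|a-\bar a|\big(|D\phi|^{2}+\zeta^{2}v^{\tau-1}|D^{2}v_{n}|\big)+\zeta^{2}v^{\tau-1}|f_{n}|\Big]dx\to0.
\end{equation}
Multiply \eqref{subsol} by $\tau\zeta^{2}v^{\tau-1}$, replace $a$ with $\bar a$, and integrate by parts, regularizing $v^{\tau-1}$ as in Step 2. Since $v_{n}\geq v$ and $c\geq0$, we obtain
\begin{multline*}
4\Big(1-\frac1\tau\Big)\int\zeta^{2}\bar a^{ij}D_{i}\psi D_{j}\psi\,dx+4\int\zeta\psi\,\bar a^{ij}D_{i}\psi D_{j}\zeta\,dx+\tau\int(c+\lambda_{n})\phi^{2}\,dx\\
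\leq2\int\phi\,b^{i}D_{i}\phi\,dx-2\int\phi\psi\,b^{i}D_{i}\zeta\,dx+o(1).
\end{multline*}
On the left substitute $\zeta D\psi=D\phi-\psi D\zeta$. To the first term on the right apply \eqref{form}, in which $a$ can be replaced with $\bar a$ owing to \eqref{errors}. For the second term use that $\|\,|b|\phi\|_{2}\leq N\|D\phi\|_{2}$, by Lemma \ref{lem CF} with $r=2<q=2p$ and Poincar\'e's inequality. As $\tau>t$, the terms containing $c$ can be dropped, and
\begin{multline*}
4\delta\Big(\frac1t-\frac1\tau\Big)\|D\phi\|_{2}^{2}+\tau\lambda_{n}\|\phi\|_{2}^{2}\\
\leq t\|\phi\|_{2}^{2}+N\|D\phi\|_{2}\|\psi D\zeta\|_{2}+N\|\psi D\zeta\|_{2}^{2}+o(1).
\end{multline*}
Young's inequality and lower semicontinuity give \eqref{DG} for $w$, with $R=1$ and a constant $A$ depending only on $d,\delta,p,t,K$. The level $k=0$ is reached by letting $k\downarrow0$.
\end{proof}

Below, Lemma \ref{lem DG} is used with these $\tau$ and $A$. Fix $\Lambda\geq1$ so that $N_{1}\Lambda^{-1/\tau}\leq1/4$.

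\begin{lemma}\label{lem step}
For every $\varepsilon>0$ there are $\theta_{\varepsilon}>0$ and $N_{\varepsilon}$ such that the following is true for $\theta\leq\theta_{\varepsilon}$. Let $u\in\cD$, $r\leq1$, $0\leq\lambda r^{2}\leq\Lambda$, $k\geq0$, $x\in\bR^{d}$, and $B=B_{r}(x)$. Put
$$
f=\lambda u-Lu,\quad E=\av{(u-k)_{+}}_{B},\quad k'=k+N_{1}(1+\lambda r^{2})^{-1/\tau}E.
$$
Then
\begin{equation}\label{step}
\av{(u-k')_{+}}_{B_{r/2}(x)}\leq\varepsilon E+r^{2}\big(\varepsilon\av{D^{2}u}_{s,B}+N_{\varepsilon}\av{f}_{s,B}\big).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, for each $n$ there are an operator, a domain, and a function violating \eqref{step} with $\theta=1/n$ and $N_{\varepsilon}=n$. After rescaling, $B=B_{1}$ and the left-hand side equals $1$. Then $E_{n}\leq1/\varepsilon$, $\av{D^{2}u_{n}}_{s,B_{1}}\leq1/\varepsilon$, and $\av{f_{n}}_{s,B_{1}}\leq1/n$. We may assume that $E_{n}\to E$ and $\lambda_{n}\to\lambda$.

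Since $k_{n}\geq0$ and $c\geq0$, Lemma \ref{lem compact} applies to $v_{n}=(u_{n}-k_{n})_{+}$. The limit $w$ satisfies $\av{w}_{B_{1}}\leq E$, and by Lemma \ref{lem DG}\,(i) we have $w\leq N_{1}(1+\lambda)^{-1/\tau}E$ in $B_{1/2}$. Hence the left-hand side of \eqref{step} tends to zero along a subsequence, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem zero}
For every $\varepsilon>0$ there are $\theta_{\varepsilon}>0$ and $N_{\varepsilon}$ such that for $\theta\leq\theta_{\varepsilon}$, $\lambda\geq\Lambda$, and $u\in\cD$
$$
\lambda\|u\|_{p}+\|cMu\|_{p}\leq\varepsilon\|D^{2}u\|_{p}+N_{\varepsilon}\|\lambda u-Lu\|_{p}.
$$
\end{lemma}

\begin{proof}
Use Lemma \ref{lem step} with $\varepsilon\leq1/(8N_{1})$ and set $F=\varepsilon|D^{2}u|+N_{\varepsilon}|\lambda u-Lu|$. Fix $x$ and define $r_{j}=2^{-j}(\Lambda/\lambda)^{1/2}$, $B^{j}=B_{r_{j}}(x)$, $k_{0}=0$,
$$
E_{j}=\av{(u-k_{j})_{+}}_{B^{j}},\quad k_{j+1}=k_{j}+N_{1}(1+\lambda r_{j}^{2})^{-1/\tau}E_{j}.
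$$
Then $E_{j+1}\leq\varepsilon E_{j}+2r_{j}^{2}\av{F}_{s,B^{j}}$, whence
$$
\sum_{j\geq1}E_{j}\leq2\varepsilon E_{0}+4\sum_{j\geq0}r_{j}^{2}\av{F}_{s,B^{j}}.
$$
For $j\geq1$ we have $u_{B^{j}}\leq k_{j}+E_{j}\leq E_{0}/4+N_{1}\sum_{i\geq1}E_{i}$. Let $j\to\infty$ and repeat the argument for $-u$. Since $\av{F}_{s,B}\leq M_{s}F$ on $B$, we arrive at
\begin{equation}\label{potential}
|u(x)|\leq\frac12\av{u}_{B_{r_{0}}(x)}+N\sum_{j\geq0}r_{j}^{2}\av{M_{s}F}_{B_{r_{j}}(x)}.
\end{equation}
Averaging over balls of a fixed radius does not increase the $L_{p}$-norm. Therefore $\|u\|_{p}\leq Nr_{0}^{2}\|F\|_{p}$, that is, $\lambda\|u\|_{p}\leq N\|F\|_{p}$.

Next, $\sum_{j}r_{j}^{2-d}I_{|y|<r_{j}}\leq N|y|^{2-d}I_{|y|<1}$, which is dominated by a constant times the kernel of $J=(1-\Delta)^{-1}$. Since $\lambda r_{0}^{2}\geq1$, \eqref{potential} gives $|u|\leq NJh$ with $h=\lambda|u|+M_{s}F$. Consequently $Mu\leq NJMh$, and by \eqref{b2}
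$$
\|cMu\|_{p}\leq N\|JMh\|_{W^{2}_{p}}\leq N\|h\|_{p}\leq N\|F\|_{p}.
$$
Here $N$ is independent of $\varepsilon$, so it only remains to rename $\varepsilon$.
\end{proof}

Now we estimate the mean oscillation
$$
\omega(x,r)=\min_{k\in\bR}\av{u-k}_{B_{r}(x)}.
$$

\begin{lemma}\label{lem osc}
There is $\kappa\in(0,1)$ with the following property. For every $\varepsilon>0$ there are $\theta_{\varepsilon}>0$ and $N_{\varepsilon}\geq1$ such that for $\theta\leq\theta_{\varepsilon}$, $u\in\cD$, $r\leq1$, $x\in\bR^{d}$, and $B=B_{r}(x)$
\begin{equation}\label{osc}
\omega(x,\kappa r)\leq\tfrac12\omega(x,r)+r^{2}\big(\varepsilon\av{D^{2}u}_{s,B}+N_{\varepsilon}\av{|Lu|+cMu}_{s,B}\big).
\end{equation}
\end{lemma}

\begin{proof}
The numbers $0<\kappa<\rho<1/8$ will be chosen below independently of $\varepsilon$. Suppose that for each $n$ inequality \eqref{osc} fails with $\theta=1/n$ and $N_{\varepsilon}=n$. We rescale so that $B=B_{1}$ and $\omega_{n}(0,\kappa)=1$. Then $\av{u_{n}-k_{n}}_{B_{1}}\leq2$ for some constants $k_{n}$, the functions $D^{2}u_{n}$ are bounded in $L_{s}(B_{1})$, and $L_{n}u_{n}\to0$, $c_{n}Mu_{n}\to0$ in $L_{s}(B_{1})$. Here $c_{n}$ is the zeroth-order coefficient of $L_{n}$. On $B_{1}$ we have
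$$
Mu_{n}\geq\av{u_{n}}_{B_{1}}\geq\max(\kappa^{d},|k_{n}|-2).
$$
It follows that
\begin{equation}\label{ck}
(1+|k_{n}|)c_{n}\to0\quad\text{in }L_{s}(B_{1}).
\end{equation}
After passing to a subsequence we are in one of two cases.

{\em Case 1: $B_{\rho}\not\subset\Omega_{n}$ for all $n$}. By \eqref{density}, for $4\rho\leq R\leq1$ the function $u_{n}$ vanishes on a subset of $B_{R/2}$ of measure at least $2^{-d}\nu|B_{R/2}|$. In particular, $|k_{n}|+\av{u_{n}}_{B_{1}}\leq N(d)$. By Lemma \ref{lem compact}, along a subsequence $(u_{n})_{\pm}$ converge in $L_{1,\loc}(B_{1})$ to some $w_{\pm}\in\cA(1,0)$. The zero sets of $w_{\pm}$ satisfy the same lower bound. Applying Lemma \ref{lem DG}\,(i), and then (ii) with $R=4^{-j}/2\geq4\rho$, we get $w_{\pm}\leq N\rho^{\alpha}$ in $B_{\rho}$, where $N$ and $\alpha>0$ are independent of $\rho,\kappa,\varepsilon$. Choose $\rho$ so that $N\rho^{\alpha}\leq1/4$. This contradicts $\omega_{n}(0,\kappa)=1$.

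{\em Case 2: $B_{\rho}\subset\Omega_{n}$ for all $n$}. The functions $u_{n}-k_{n}$ are bounded in $W^{2}_{s}(B_{\rho})$, and we may assume that they converge to some $u$ in $L_{1}(B_{\rho})$. For each $l\in\bR$, by \eqref{ck},
$$
L_{n}(u_{n}-k_{n}-l)=L_{n}u_{n}+c_{n}(k_{n}+l)\to0\quad\text{in }L_{s}(B_{\rho}).
$$
After a dilation Lemma \ref{lem compact} shows that $(u-l)_{\pm}\in\cA(\rho,0)$. By Lemma \ref{lem DG}\,(i), $|u|\leq2N_{1}\rho^{-d}$ in $B_{\rho/2}$. For $R\leq\rho/2$ take $l=(\sup_{B_{R}}u+\inf_{B_{R}}u)/2$. One of the functions $(u-l)_{\pm}$ vanishes on at least half of $B_{R/2}$. By Lemma \ref{lem DG}\,(ii) the oscillation of $u$ in $B_{R/4}$ is at most $1-\eta/2$ times its oscillation in $B_{R}$. Hence we can choose $\kappa<\rho$ so that the oscillation of $u$ in $B_{\kappa}$ is at most $1/2$. This again contradicts $\omega_{n}(0,\kappa)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm large}]
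We check statement (a) of Lemma \ref{lem red}. Let $\lambda_{0}$ be the larger of $\Lambda$ and the $\lambda_{0}$ of Lemma \ref{lem DK} (just the latter if $b_{2}=0$, $c_{2}=0$). Take $\lambda\geq\lambda_{0}$ and $u\in\cD$, put $f=\lambda u-Lu$, and call $I$ the left-hand side of \eqref{est large}. By \eqref{b1} applied to $D_{i}\tilde u$, we have $\|\,|b_{1}|\,|Du|\,\|_{p}\leq N\theta I$. For small $\theta$ this term can be absorbed, so we may assume that $b_{1}=0$. If also $b_{2}=0$ and $c_{2}=0$, Lemma \ref{lem DK} applies. Otherwise we are in the setting of the above lemmas.

For almost every $x\in\Omega$ and all $r\leq1$
\begin{equation}\label{interp}
|Du(x)|\leq NrM(D^{2}\tilde u)(x)+Nr^{-1}\omega(x,r).
\end{equation}
Indeed, let $B=B_{r}(x)$ and let $\ell$ be the affine function with $\ell_{B}=\tilde u_{B}$ and $D\ell=(D\tilde u)_{B}$. At Lebesgue points of $D\tilde u$, Poincar\'e's inequality in the balls $B_{2^{-j}r}(x)$ gives
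$$
r|D\tilde u(x)-D\ell|+\av{\tilde u-\ell}_{B}\leq Nr^{2}M(D^{2}\tilde u)(x).
$$
Since $\ell$ is affine, \eqref{density} implies that $r|D\ell|\leq N\av{(\ell-k)I_{\Omega}}_{B}$ for all $k\in\bR$. As $\tilde u=u$ in $\Omega$, these two inequalities yield \eqref{interp}.

Take $\eta\in(0,1)$ and use \eqref{interp} with $r=\eta/(1+|b(x)|)$. Writing $u^{\#}(x)=\sup_{r\leq1}\omega(x,r)$, we find that
\begin{equation}\label{bDu}
\|\,|b|\,|Du|\,\|_{p}\leq N\eta I+N\eta^{-1}\|(1+|b|)^{2}u^{\#}\|_{p}.
\end{equation}
Now apply Lemma \ref{lem osc} with $\varepsilon=\eta^{2}$ and put
$$
h=\eta^{2}|D^{2}u|+N_{\varepsilon}\big(|f|+\lambda|u|+cMu\big).
$$
We have $\omega(x,1)\leq\av{h}_{s,B_{1}(x)}$, and $\omega(x,r)\leq\kappa^{-d}\omega(x,\kappa^{j})$ for $\kappa^{j+1}\leq r\leq\kappa^{j}$. Therefore, iterating \eqref{osc}, we obtain
$$
u^{\#}(x)\leq N\sup_{r\leq1}r^{2}\av{h}_{s,B_{r}(x)}
$$
with $N$ independent of $\eta$. By \eqref{b2} and Lemma \ref{lem carleson} with $g=(1+|b|)^{2p}$, the last norm in \eqref{bDu} is at most $N\|h\|_{p}$. Together with Lemma \ref{lem DK} this shows that
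$$
I\leq N\big(\|f\|_{p}+\|\,|b|\,|Du|\,\|_{p}+\|cu\|_{p}\big)\leq N\eta I+N_{\eta}\big(\|f\|_{p}+\lambda\|u\|_{p}+\|cMu\|_{p}\big).
$$
Fix $\eta$ so that $N\eta\leq1/4$, and then use Lemma \ref{lem zero} with $\varepsilon=1/(4N_{\eta})$. For sufficiently small $\theta$ we get $I\leq I/2+N\|f\|_{p}$, as required.
\end{proof}

\section{An auxiliary result on the resolvent}\label{sec res}

In this and the next two sections we stay in the regular case, with $\theta$ so small that statement (a) of Lemma \ref{lem red} holds. The constants $\lambda_{0},N_{0}$ are taken from that statement.

\begin{lemma}\label{lem S}
There are constants $\mu\geq2$ and $N$ such that for every $\lambda>0$, and for $\lambda=0$ if $\Omega$ is bounded, one can find bounded positivity preserving operators $S,Q$ in $L_{p}(\Omega)$ with the following properties:

(i) $G_{\lambda}=Q+SG_{\lambda}=Q+G_{\lambda}S$ and $\|Q\|\leq1$;

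(ii) if $g\in L_{p}(\Omega)$ and $0\leq g\leq1$, then $Qg\leq1$ and $Sg\leq\mu/(\mu+\lambda)$;

(iii) $|Sg(x)|\leq N\|e^{-|x-\cdot|}g\|_{p}$ (a.e.) for every $g\in L_{p}(\Omega)$.
\end{lemma}

\begin{proof}
Fix $z\in\bR^{d}$ and let $e(x)=\exp(-\sqrt{1+|x-z|^{2}})$. For $k\geq1$, $m\geq\lambda_{0}$, and $g\in L_{p}(\Omega)$, the function $v=e^{k}G_{m}g$ satisfies
$$
|mv-Lv|\leq e^{k}|g|+N\big(k|Dv|+k^{2}|v|+k|b|\,|v|\big).
$$
By \eqref{b1} and Lemma \ref{lem CF}, $\|\,|b|v\|_{p}\leq N\|v\|_{W^{1}_{p}}$. In view of \eqref{est large}, there is $\lambda_{1}\geq\lambda_{0}$ such that $\|v\|_{W^{1}_{p}}\leq N\|e^{k}g\|_{p}$ for $m\geq\lambda_{1}k^{2}$. With $\chi=d/(d-1)$, Sobolev's inequality gives
\begin{equation}\label{gain}
\|e^{k}G_{m}g\|_{\chi p}\leq N\|e^{k}g\|_{p},\quad m\geq\lambda_{1}k^{2}.
\end{equation}

Put $\mu=\max(\lambda_{1},\chi^{2},2N_{0})$ and, for $j\geq0$,
$$
\mu_{j}=\mu^{j+1},\quad T_{j}=\mu_{j}G_{\mu_{j}+\lambda},\quad S_{0}=1,\quad S_{j+1}=T_{j}S_{j}.
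$$
These operators commute with each other and with $G_{\lambda}$, and $\|T_{j}\|\leq N_{0}$. The identity $(1-T_{j})T_{0}=\mu_{0}G_{\mu_{j}+\lambda}(1-T_{0})$ shows that $\|S_{j+1}-S_{j}\|\leq N2^{-j}$. Hence
$$
S=\lim_{j\to\infty}S_{j},\qquad Q=\sum_{j\geq0}\mu_{j}^{-1}S_{j+1}
$$
exist in the operator norm, and $\|Q\|\leq1$. By the resolvent identity $S_{j}G_{\lambda}=\mu_{j}^{-1}S_{j+1}+S_{j+1}G_{\lambda}$. Summing in $j$, we get (i). Assertion (ii) holds because $T_{j}g\leq\mu_{j}/(\mu_{j}+\lambda)$ for $g\leq1$.

It suffices to prove (iii) for bounded $g\in L_{p}(\Omega)$. By Jensen's inequality
$$
|S_{j+1}g|^{k}\leq T_{j}|S_{j}g|^{k}\leq\mu_{j}G_{\mu_{j}}|S_{j}g|^{k}.
$$
Take $k=\chi^{j}$. Then $\mu_{j}\geq\lambda_{1}k^{2}$, and \eqref{gain} yields
$$
\|eS_{j+1}g\|_{p\chi^{j+1}}\leq(N\mu_{j})^{\chi^{-j}}\|eS_{j}g\|_{p\chi^{j}}.
$$
The product of the factors $(N\mu_{j})^{\chi^{-j}}$ converges, and $S_{j}g\to Sg$ in measure. Therefore $\|eSg\|_{\infty}\leq N\|eg\|_{p}$. Letting $z$ run through $\mathbb{Z}^{d}$, we obtain (iii).
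\end{proof}

\section{Proof of Theorem \ref{thm domain}}\label{sec domain}

We have to check statement (b) of Lemma \ref{lem red}. By $C$ we denote constants that may also depend on an upper bound for the diameter of $\Omega$. Take $S,Q$ from Lemma \ref{lem S} with $\lambda=0$ and put
$$
m(g)=\int_{\Omega}G_{0}g\,dx.
$$
For $g\geq0$ that lemma gives
\begin{equation}\label{m}
m(g)\leq m(Sg)+C\|g\|_{p}\leq C\big(1+m(1)\big)\|g\|_{p}.
\end{equation}
If $u=G_{0}f$, then by \eqref{est large} with $\lambda=\lambda_{0}$ and by interpolation
$$
\|u\|_{W^{2}_{p}(\Omega)}\leq N\big(\|f\|_{p}+\|u\|_{p}\big)\leq N\|f\|_{p}+\tfrac12\|u\|_{W^{2}_{p}(\Omega)}+N\|u\|_{1}.
$$
Since $\|u\|_{1}\leq m(|f|)$, it is enough to prove that $m(1)\leq C$.

{\em Step 1: $b_{2}=0$, $c=0$}. We may assume that $0\in\Omega$. For $h=\exp(x^{1}/2)$ we have $Lh\geq(\delta/4-|b|/2)h$. The function $h+G_{0}Lh$ is annihilated by $L$ and equals $h$ on $\partial\Omega$. By the maximum principle $G_{0}Lh\leq C$, and therefore
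$$
\delta m(h)\leq2m(|b|h)+C.
$$
By \eqref{b1} the $L_{p}$-norm of $b$ over any unit ball is at most $N\theta$. Since $h(y)\leq h(x)\exp(|x-y|/2)$, Lemma \ref{lem S}\,(iii) shows that $S(|b|h)\leq N_{2}\theta h$, where $N_{2}$ is independent of $\Omega$. By the first inequality in \eqref{m}, $m(|b|h)\leq N_{2}\theta m(h)+C$. We make our last restriction on $\theta$ by requiring $N_{2}\theta\leq\delta/4$. Then $m(h)\leq C$, and hence $m(1)\leq C$. Thus (b) is true in this case.

{\em Step 2: the general case}. Let
$$
U=G_{0}1,\quad T=\max_{\bar\Omega}U,\quad w=-\ln\Big(1-\frac{U}{T+1}\Big).
$$
Then $0\leq w\in\cD$. Since $(L+c)U=cU-1\geq-1$ and $T+1-U\geq1$,
$$
(L+c)w=\frac{(L+c)U}{T+1-U}+a^{ij}D_{i}wD_{j}w\geq-1+\delta|Dw|^{2}.
$$
The quadratic term absorbs the large part of the drift:
$$
L_{0}w+b_{1}^{i}D_{i}w\geq-1-|b_{2}|^{2}/(4\delta).
$$
By \eqref{b2} the right-hand side has $L_{p}(\Omega)$-norm at most $C$. The maximum principle and Step 1, applied to $L_{0}+b_{1}^{i}D_{i}$, imply that $\|w\|_{p}\leq C$. Hence $Sw\leq C_{1}$ for some constant $C_{1}$, where $S$ again corresponds to the full operator $L$.

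By concavity
$$
1-e^{-w}\leq\big[1-(1+C_{1})e^{-C_{1}}\big]+e^{-C_{1}}w.
$$
The number in the brackets is nonnegative and $S1\leq1$, so that $S(1-e^{-w})\leq1-e^{-C_{1}}$. Recalling that $U=(T+1)(1-e^{-w})$, we conclude that
$$
U=Q1+SU\leq1+(T+1)(1-e^{-C_{1}}).
$$
Taking the maximum gives $T+1\leq2e^{C_{1}}$. Thus $m(1)\leq T|\Omega|\leq C$, and the proof is complete.\qed

\section{Proof of Theorem \ref{thm space}}\label{sec space}

We check statement (c) of Lemma \ref{lem red}. Let $0<\lambda\leq\lambda_{0}$ and take $S,Q$ from Lemma \ref{lem S}. For $g\in L_{p}$ and $\varepsilon\in(0,1/2]$ introduce
$$
\Phi(x)=\|e^{-\varepsilon|x-\cdot|}g\|_{p}.
$$
Then
$$
|Sg|\leq N\Phi,\quad\|\Phi\|_{p}=N\varepsilon^{-d/p}\|g\|_{p},\quad\Phi(x)\leq e^{\varepsilon|x-z|}\Phi(z).
$$
For a fixed $z$ write $\Phi=\Phi\wedge\Phi(z)+(\Phi-\Phi(z))_{+}$. The second term is at most $\varepsilon|x-z|e^{|x-z|/2}\Phi(z)$. Apply Lemma \ref{lem S}\,(ii) to the first term and (iii) to the second. This shows that almost everywhere in $B_{1}(z)$
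$$
S\Phi\leq\Big(\frac{\mu}{\mu+\lambda}+N\varepsilon\Big)\Phi(z)\leq\Big(\frac{\mu}{\mu+\lambda}+N\varepsilon\Big)e^{\varepsilon}\Phi.
$$
The point $z$ is arbitrary and $\lambda\leq\lambda_{0}$. Therefore, for a sufficiently small constant $\eta>0$ and $\varepsilon=\eta\lambda$, we have $S\Phi\leq(1-\eta\lambda)\Phi$ in $\bR^{d}$. By induction $|S^{n+1}g|\leq N(1-\eta\lambda)^{n}\Phi$, whence
$$
\|S^{n+1}\|\leq N\lambda^{-d/p}(1-\eta\lambda)^{n},\quad n\geq0.
$$
Now Lemma \ref{lem S}\,(i) gives $G_{\lambda}=\sum_{n\geq0}S^{n}Q$ and $\|G_{\lambda}\|\leq N\lambda^{-1-d/p}$, which completes the proof.\qed

\section{Three examples}\label{sec ex}

In all the examples $a=(\delta^{ij})$.

\begin{example}\label{ex t}
Let $1<p<d/2$, $\Omega=B_{1}$, $b=b_{2}=-\beta x/|x|^{2}$, and $c=c_{2}=\gamma/|x|^{2}$ with a constant $\gamma\geq0$. Then \eqref{b2} holds, its second part being Rellich's inequality. Put
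$$
\Pi(\sigma)=\gamma+\sigma(d-2-\beta-\sigma),\quad\sigma_{p}=\frac dp-2=\frac{d-2}{t_{p}}.
$$
We have $-\Div b=\beta(d-2)|x|^{-2}$. By Hardy's inequality, \eqref{form} holds if $\beta(d-2)\leq(1-1/t)(d-2)^{2}+t\gamma$, that is, if $\Pi((d-2)/t)\geq0$. Thus Theorem \ref{thm domain} applies if $\Pi(\sigma_{p})>0$, which is \eqref{threshold}. For variable $\gamma$ one takes $c_{2}=|x|^{-2}\inf\gamma$ and $c_{1}=c-c_{2}$.

On the other hand, $L|x|^{-\sigma}=-\Pi(\sigma)|x|^{-\sigma-2}$, and the roots of $\Pi$ satisfy $\sigma_{-}\leq0\leq\sigma_{+}$. If $\Pi(\sigma_{p})<0$, then $\sigma_{+}<\sigma_{p}$. In that case $|x|^{-\sigma_{+}}-|x|^{-\sigma_{-}}$, or $\ln|x|$ if $\sigma_{+}=\sigma_{-}$, is a nonzero solution of $Lu=0$ in $\WO^{2}_{p}(B_{1})$.

If $\Pi(\sigma_{p})=0$, an arbitrarily small increase of $\beta$ leads to the previous situation. Since invertible operators form an open set, $L:\WO^{2}_{p}(B_{1})\to L_{p}(B_{1})$ is not invertible. Yet \eqref{form} holds with $t=t_{p}$.
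\end{example}

\begin{example}\label{ex q}
Let $1<p\leq d/2$ and $q<2p$. We construct a field $b\in L_{p}$, vanishing outside $B_{1}$, such that $\av{b}_{q,B}\leq Kr_{B}^{-1}$ for all balls, $\Div b\geq0$ in $B_{1}$, and the equation
\begin{equation}\label{nosol}
Lu:=\Delta u+b^{i}D_{i}u=b^{1}
\end{equation}
has no solution in $\WO^{2}_{p}(B_{1})$. By H\"older's inequality we may assume that $q>\max(2,p)$. Choose $m$, $\sigma>0$, and $\alpha\in(0,1)$ so that
$$
d-2p<m<d-q,\quad m+\sigma<d-2,\quad(2-\alpha)p>d-m.
$$

{\em The drift}. Let $\Gamma\subset\{x^{1}=0\}\cap B_{1/2}$ be a compact Cantor set carrying a measure $\pi$ such that $\pi(B_{r}(z))$ is comparable to $r^{m}$ for $z\in\Gamma$, $r\leq1$. In $\bar B_{1}\setminus\Gamma$ define
$$
U(x)=\int|x-z|^{-m-\sigma}\,\pi(dz),\quad\rho=U^{-1/\sigma}.
$$
For any $l>m$ the integral $\int|x-z|^{-l}\,\pi(dz)$ is comparable to $\dist(x,\Gamma)^{m-l}$. Hence $\rho$ is comparable to $\dist(x,\Gamma)$, and differentiation under the integral sign gives
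\begin{gather*}
|D\rho|+\rho|D^{2}\rho|\leq N,\qquad0\leq D_{1}\rho/x^{1}\leq N\rho^{-1},\\
\Delta\ln\rho\geq-\Delta U/(\sigma U)\geq N^{-1}\rho^{-2}.
\end{gather*}
Fix a smooth odd function $g$ with $g'>0$ on $(-1,1)$ and $g=1$ on $[1,\infty)$. Let $e_{1}$ be the first basis vector. For $\eta\in(0,1)$ put
$$
y=\frac{x^{1}}{\eta\rho},\qquad V=D\ln\rho+\sqrt\eta\,g(y)\rho^{-1}e_{1}.
$$
Then $V\cdot D\ln\rho\geq|D\ln\rho|^{2}$. Where $|y|\leq1$ we have, with $N$ independent of $\eta$,
$$
|\Delta y|+|D\ln\rho\cdot Dy|\leq N|y|\rho^{-2},\qquad D_{1}y\geq(1-N\eta)/(\eta\rho).
$$
Therefore we can fix $\eta$ so small that
\begin{gather*}
\Div V\geq(N^{-1}-N\sqrt\eta)\rho^{-2}\geq0\quad\text{in }B_{1}\setminus\Gamma,\\
V\cdot Dy\geq(N^{-1}\eta^{-1/2}-N)y\rho^{-2}\geq y\rho^{-2}\quad\text{where }0\leq y\leq1.
\end{gather*}
From now on $N$ may depend on $\eta$. Set $b=AVI_{B_{1}}$, where $A>d$ is a large constant.

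For $\varepsilon\leq r_{B}$ the part of a ball $B$ lying within distance $\varepsilon$ of $\Gamma$ has measure at most $Nr_{B}^{m}\varepsilon^{d-m}$. Since $q<d-m$, the function $\rho^{-1}I_{B_{1}}$, and with it $b$, satisfies the Morrey condition with exponent $q$. Cutting a test function off in the $\varepsilon$-neighborhood of $\Gamma$ changes the value of $\Div b$ on it by $O(\varepsilon^{d-m-2})$. Hence $\Div b\geq0$ in all of $B_{1}$.

{\em Barriers}. For any real $l$
$$
L\rho^{l}=l\rho^{l}\big(\Delta\ln\rho+l|D\ln\rho|^{2}+AV\cdot D\ln\rho\big).
$$
Thus $L\rho^{-A}<0$ and $L\rho^{\alpha}\geq N^{-1}\rho^{\alpha-2}$, with $N$ independent of $A$. We claim that for large $A$ the function $w=\rho^{\alpha}g(y)$ satisfies $Lw\geq0$ in $B^{+}=B_{1}\cap\{x^{1}>0\}$. This is clear where $y\geq1$. Where $0<y<1$, the above estimates give
$$
\rho^{2-\alpha}Lw\geq N^{-1}g(y)-N|g''(y)|+(A-N)yg'(y).
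$$
There is $y_{0}<1$ such that the sum of the first two terms is nonnegative on $[y_{0},1]$. On $[0,y_{0}]$ we have $|g''(y)|\leq Nyg'(y)$. This proves the claim, and we fix $A$ accordingly.

{\em Nonexistence}. Suppose that $u\in\WO^{2}_{p}(B_{1})$ solves \eqref{nosol}, and let $v$ be the part of $x^{1}-u$ that is odd in $x^{1}$. Since $L$ commutes with the reflection in $\{x^{1}=0\}$, we have $Lv=0$, and $v=x^{1}$ on $\partial B_{1}$. The function $v$ is smooth in $\bar B_{1}\setminus\Gamma$, and interior estimates in balls of radius $\dist(x,\Gamma)/2$ give $|v|\leq N\rho^{-d/p}$ near $\Gamma$.

Take $\varepsilon_{0}>0$ such that $\varepsilon_{0}w\leq v$ on $\partial B^{+}\setminus\Gamma$. For any $\varepsilon>0$ the function $v-\varepsilon_{0}w+\varepsilon\rho^{-A}$ is a strict supersolution in $B^{+}$ and tends to $+\infty$ at $\Gamma$. So it is nonnegative, and $v\geq\varepsilon_{0}w$ in $B^{+}$.

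Let $z\in\Gamma$ and $r<1/2$. The mean value of $v$ over $B_{r}(z)$ is zero, whereas $v\geq N^{-1}r^{\alpha}$ on $B_{r}(z)\cap\{x^{1}>r/2\}$. By Poincar\'e's inequality $\int_{B_{r}(z)}|Dv|^{p}\,dx\geq N^{-1}r^{d+(\alpha-1)p}$. One can find at least $N^{-1}r^{-m}$ disjoint balls of this kind. Consequently
$$
\int_{B_{1}}\rho^{-p}|Dv|^{p}\,dx\geq N^{-1}r^{d-m-(2-\alpha)p}\to\infty\quad\text{as }r\downarrow0.
$$
But the integral on the left is finite by Lemma \ref{lem CF}, because $v\in W^{2}_{p}(B_{1})$ and $q>p$. This contradiction shows that \eqref{nosol} has no solution.
\end{example}

\begin{example}\label{ex lambda}
Let $\Omega=\bR^{d}$, $c=0$, and
$$
b(x)=b_{1}(x)=-\Big(1+\frac{d-1}{|x|}\Big)\frac{x}{|x|}I_{|x|>1}.
$$
Since $|b|\leq d$, condition \eqref{b1} holds with $R_{0}=\theta/d$. Take a smooth function $\rho$ equal to $|x|$ for $|x|\geq1$. For $\sigma\in(0,1)$ put $u=e^{-\sigma\rho}$ and $\lambda=\sigma^{2}+\sigma$. Then $\lambda u-Lu=0$ outside $B_{1}$, and $|\lambda u-Lu|\leq N\lambda$ in $B_{1}$. At the same time $\|u\|_{p}\geq N^{-1}\lambda^{-d/p}$. Hence
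$$
\|u\|_{p}\geq N^{-1}\lambda^{-1-d/p}\|\lambda u-Lu\|_{p},
$$
so that the order of growth in \eqref{est space} as $\lambda\downarrow0$ is attained.
\end{example}

\end{document}
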